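\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\creg}{\operatorname{creg}}
\newcommand{\age}{\operatorname{age}^{+}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

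\begin{document}

\title[Accumulation of mlds and complete regularity]{Accumulation points of minimal log discrepancies and complete regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Liu and Shokurov conjectured that every nonzero accumulation point of minimal log discrepancies comes from a singularity of smaller dimension and smaller complete regularity, and proved this in regularity zero. We show that the conjecture is false for threefolds of regularity one. Among quotient threefolds of regularity at most one, it fails at exactly two values, $\frac34$ and $\frac38$. We also prove, for quotient singularities of any dimension, the bound on the order of accumulation that the conjecture predicts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\Cc$.

The minimal log discrepancy (mld) measures how singular a pair is at a point. Shokurov showed that flips terminate if mlds satisfy the ascending chain condition (ACC) and are lower semicontinuous \cite{Sho04}. Proofs of lower semicontinuity have recently been announced; see \cite{Lan26} and the account in \cite{GNS26}. The ACC conjecture is open in general; see \cite{CL26} for recent progress.

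Besides satisfying the ACC, the set of mlds is expected to have an inductive structure, in which its accumulation points are mlds of simpler singularities. Han, Liu and Shokurov made this precise using the \emph{complete regularity} $\creg(X\ni x,B)$, the largest dimension of the dual complex of a complement of the germ (see Definition \ref{defn: creg}). Let $\Phi:=\{1-\frac1m\mid m\in\Nn^+\}$ be the set of standard coefficients, and let
\begin{align*}
\mld(d,r):=\{\mld(X\ni x,B)\mid{}& \dim X=d,\ (X\ni x,B)\text{ is lc},\\
& B\in\Phi,\ \creg(X\ni x,B)\le r\}.
\end{align*}

\begin{conj}[{\cite[Conjecture 8.14]{HLS19}}]\label{conj: HLS}
Every accumulation point of $\mld(d,r)$ lies in $\mld(d-1,r-1)\cup\{0\}$.
\end{conj}

The germs of complete regularity zero are the exceptional singularities, and the case $r\le0$ is \cite[Theorem 8.15]{HLS19}. Accumulation points of toric mlds were studied by Borisov \cite{Bor97} and Ambro \cite{Amb06}, and those of threefold mlds near $1$ by Liu and Luo \cite{LL22}. For regularity one, Moraga \cite{Mor23} proved the ACC in a neighborhood of $0$.

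In this paper we disprove Conjecture \ref{conj: HLS}, and we prove one of its main consequences for quotient singularities. These results fall short of the central problem of \cite{HLS19}: we neither prove nor disprove the ACC conjecture, and our examples are compatible with it.

\medskip

\noindent\textbf{Failure of the conjecture.} Our main result concerns the case $(d,r)=(3,1)$.

\begin{thm}\label{thm: counterexample}
\begin{enumerate}
\item We have $\mld(2,0)=\{0,\frac23\}\cup\{\frac1n\mid n\in\Nn^+\}$.
\item For every positive integer $n\equiv7\pmod{12}$, there is a three-dimensional quotient singularity $X_n\ni x_n$ such that
$$\creg(X_n\ni x_n,0)=1\quad\text{and}\quad\mld(X_n\ni x_n,0)=\frac34+\frac1{4n}.$$
\item For every positive integer $n\equiv5\pmod{8}$, there is a three-dimensional quotient singularity $X'_n\ni x'_n$ such that
$$\creg(X'_n\ni x'_n,0)=1\quad\text{and}\quad\mld(X'_n\ni x'_n,0)=\frac38+\frac1{8n}.$$
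\end{enumerate}
In particular, Conjecture \ref{conj: HLS} is false, even for sequences of $\Qq$-factorial klt threefolds with zero boundary.
\end{thm}

Both $\frac34=\frac12+\frac14$ and $\frac38=\frac14+\frac18$ are mlds of toric surface pairs with standard coefficients. Thus in these examples the dimension drops as predicted, but the regularity cannot.

\medskip

\noindent\textbf{Threefold quotients of regularity one.} For a finite subgroup $G\subset\U(d)$, let $X_G:=\Cc^d/G$, let $x_G$ be the image of the origin, and let $B_G\in\Phi$ be the branch divisor, so that $K_{X_G}+B_G$ pulls back to $K_{\Cc^d}$. We write $\creg(G):=\creg(X_G\ni x_G,B_G)$, and set
$$\mathcal Q(d,r):=\{\mld(X_G\ni x_G,B_G)\mid G\subset\U(d)\text{ finite},\ \creg(G)\le r\}.$$
This is a subset of $\mld(d,r)$. In this class, Theorem \ref{thm: counterexample} accounts for all the exceptions when $(d,r)=(3,1)$.

\begin{thm}\label{thm: classification}
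The set of accumulation points of $\mathcal Q(3,1)$ is
$$\mld(2,0)\cup\Big\{\frac38,\frac34\Big\}.$$
\end{thm}

\medskip

\noindent\textbf{The order of accumulation.} For $\Gamma\subset\Rr$, let $\Gamma^{(0)}:=\Gamma$, and let $\Gamma^{(j+1)}$ be the set of accumulation points of $\Gamma^{(j)}$. Iterating Conjecture \ref{conj: HLS} would give $\mld(d,r)^{(r+1)}\subset\{0\}$, so that the order of accumulation is bounded by the regularity alone. This survives for quotient singularities.

\begin{thm}\label{thm: order}
For all integers $d\ge2$ and $r\ge0$, we have $\mathcal Q(d,r)^{(r+1)}\subset\{0\}$.
\end{thm}

The exponent $r+1$ cannot be lowered for any $r\geq 1$. Indeed, the diagonal groups $\prod_{i=0}^r\mu_{m_i}\subset\U(r+1)$ give the values $\sum_{i=0}^r\frac1{m_i}$, so $1\in\mathcal Q(r+1,r)^{(r)}$.

\medskip

\noindent\textit{Structure of the paper.} Section 2 outlines the proofs, and Section 3 fixes notation and recalls the tools we need. In Section 4, we bound the complete regularity of quotient singularities. In Section 5, we compute the limits of their mlds and prove Theorem \ref{thm: order}. In Section 6, we prove Theorems \ref{thm: counterexample} and \ref{thm: classification}.

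\section{Sketch of the proofs}

\noindent\textit{Sketch of the proof of Theorem \ref{thm: counterexample}.} Let a finite subgroup of $\U(2)$ of octahedral type act on $\Cc^2\oplus\Cc$, where the action on $\Cc$ is by the sign character of $S_4$. The mld of the quotient is the least age of an element. When the group has many scalars, some element over a $4$-cycle has eigenvalue angles close to $(0,\frac14,\frac12)$, and the mld is close to $\frac34$.

The direct sum decomposition gives a complement of regularity one. A complement of regularity two would make the group act on a circle or a segment with abelian kernel, which a group of octahedral type cannot do.

\medskip

\noindent\textit{Sketch of the proofs of Theorems \ref{thm: classification} and \ref{thm: order}.} The least age extends to a continuous function on the compact space of closed subgroups of $\U(d)$. Each passage to an accumulation point raises the dimension of the limit group. For subgroups of a torus, this idea goes back to Lawrence \cite{Law91} and Borisov \cite{Bor97}.

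We show that a limit of groups of complete regularity at most $r$ has as its identity component a torus with at most $r+1$ weights. This gives Theorem \ref{thm: order}. When $(d,r)=(3,1)$, every relevant limit group is the kernel of a single character, and its least age can be computed by hand.

\section{Preliminaries}

\subsection{Pairs and complete regularity}
We follow the notation of \cite{Kol13} and \cite{HLS19}. In particular, $a(E,X,B)$ is the log discrepancy of a prime divisor $E$ over $X$, and $\mld(X\ni x,B)$ is its minimum over all $E$ with center the closed point $x$. An \emph{$\Rr$-complement} of a germ $(X\ni x,B)$ is an lc germ $(X\ni x,B^+)$ with $B^+\ge B$.

\begin{defn}[{cf. \cite{Sho00}, \cite[\S8.3]{HLS19}}]\label{defn: creg}
Let $(X\ni x,B)$ be an lc germ, shrunk so that every lc center contains $x$. Its \emph{regularity} $\reg(X\ni x,B)$ is the dimension of the dual complex of the reduced part of the boundary on a dlt modification. Its \emph{complete regularity} $\creg(X\ni x,B)$ is the maximum of $\reg(X\ni x,B^+)$ over all $\Rr$-complements.
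\end{defn}

The dual complex is canonically homeomorphic to the space of quasi-monomial valuations of log discrepancy zero, taken up to scaling. Hence the automorphisms of the pair act on it, and $\reg+1$ is the largest rational rank of such a valuation.

We use the following two results on plt blow-ups.

\begin{thm}[{\cite[Theorem 8.7, Lemma 8.13]{HLS19}}]\label{thm: exceptional}
Let $(X\ni x,B)$ be a klt germ, $Y\to X$ a plt blow-up with exceptional divisor $E$, and $B_Y$ the strict transform of $B$. Then $\creg(X\ni x,B)=0$ if and only if every $\Rr$-complement of the projective pair $(E,\Diff_E(B_Y))$ is klt.
\end{thm}

\begin{thm}[{\cite[Lemma 1]{Xu14}, \cite[\S2]{LX20}}]\label{thm: plt}
Let $(X\ni x,B)$ be a klt germ with rational coefficients and $\dim X\ge2$.
\begin{enumerate}
\item The lc threshold of the maximal ideal $\mathfrak m_x$ is computed by the exceptional divisor of a plt blow-up.
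\item The normalized pullback of a plt blow-up by a finite crepant morphism of klt germs is a plt blow-up. In particular, its exceptional divisor is irreducible.
\end{enumerate}
\end{thm}

We also need the following consequence of Koll\'ar's theorem on $\Pp^1$-links.

\begin{thm}[{\cite[Theorem 4.40]{Kol13}}]\label{thm: link}
Let $(Y,\Delta)$ be a dlt pair, $f:Y\to Z$ a projective contraction with $K_Y+\Delta\sim_{\Qq,Z}0$, and $z\in Z$ a point. Consider the lc centers that are minimal among those whose image contains $z$. Then they all have the same dimension, and any two of them are joined by a connected chain of lc centers.
\end{thm}

\subsection{Ages}

\begin{defn}
Write the eigenvalues of $g\in\U(d)$ as $e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_d}$ with $\theta_j\in(0,1]$. We call the $\theta_j$ the \emph{angles} of $g$, and put $\age(g):=\sum_j\theta_j$. For a closed subgroup $H\subset\U(d)$, we put
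$$\mu(H):=\inf_{h\in H}\age(h).$$
\end{defn}

Note that the eigenvalue $1$ contributes $1$ to $\age$. Also, $\age(g)$ is the minimum of $\sum_j\theta_j$ over all ways of writing the eigenvalues as $e^{2\pi i\theta_j}$ with $\theta_j>0$.

The next lemma is a well-known form of the Reid--Tai formula (cf. \cite{Bor97,NS22}). We include the proof because we allow reflections.

\begin{lem}\label{lem: age}
If $G\subset\U(d)$ is finite, then $\mld(X_G\ni x_G,B_G)=\mu(G)$.
\end{lem}

\begin{proof}
Since $G$ is closed under inversion, we may compute $\mu(G)$ from the action on linear forms.

Let $E$ be a prime divisor over $X_G\ni x_G$, and let $\tilde E$ be a prime divisor over $\Cc^d$ lying above it, with ramification index $e$. The inertia group of $\tilde E$ has a generator $g$ that acts on the conormal line of $\tilde E$ by $\zeta:=e^{2\pi i/e}$. Choose linear coordinates with $g\cdot x_j=\zeta^{a_j}x_j$ and $1\le a_j\le e$. Then $\ord_{\tilde E}x_j$ is positive and congruent to $a_j$ modulo $e$. Since the coordinate hyperplanes form an lc pair,
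$$a(E,X_G,B_G)=\frac{a(\tilde E,\Cc^d,0)}e\ge\frac1e\sum_j\ord_{\tilde E}x_j\ge\sum_j\frac{a_j}e\ge\mu(G).$$

Conversely, let $g\in G$, and choose linear coordinates with $g\cdot x_j=e^{2\pi i\theta_j}x_j$ and $\theta_j\in(0,1]$. The monomial valuation with weights $\theta_j$ takes integer values on $g$-invariant polynomials, hence on $\Cc(X_G)$. Its restriction to $\Cc(X_G)$ is therefore $k\ord_E$ for a positive integer $k$ and a prime divisor $E$ over $X_G\ni x_G$. We get $k\cdot a(E,X_G,B_G)=\sum_j\theta_j$, which proves the other inequality.
\end{proof}

\subsection{Polyhedral groups}
A finite subgroup $P\subset\PU(2)$ is either cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. In the first two cases it preserves a set of two points of $\Pp^1$. In the other cases we call it \emph{polyhedral}. Every orbit of a polyhedral group on $\Pp^1$ has at least four points.

Let $P$ be polyhedral, and let $\U_P\subset\U(2)$ be its inverse image. We regard characters of $P$ as characters of $\U_P$. The nontrivial characters of $P$ are the two characters of order three when $P=A_4$, and $\sgn$ when $P=S_4$; the group $A_5$ has none. If $A\in\U_P$ has image of order $q$ in $P$, then the ratio of its eigenvalues is a primitive $q$-th root of unity.

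The group $P$ contains a Klein four-group, and lifts to $\U(2)$ of two distinct involutions of that group anticommute. Hence $-I$ is a commutator in $\U_P$, and every continuous character of $\U_P$ has even degree on the scalars. It follows that
\begin{equation}\label{eq: characters}
\text{every continuous character of $\U_P$ is of the form }{\det}^m\cdot\omega,
\end{equation}
where $m\in\Zz$ and $\omega$ is a character of $P$.

\section{Complete regularity of quotient singularities}

Let $G\subset\U(d)$ be finite. By crepant pullback, the $\Rr$-complements of $(X_G\ni x_G,B_G)$ correspond to the $G$-invariant $\Rr$-divisors $\Delta\ge0$ such that $(\Cc^d\ni0,\Delta)$ is lc. This correspondence preserves the regularity, because restriction of quasi-monomial valuations along a finite crepant morphism preserves the log discrepancy and the rational rank.

\subsection{A lower bound}
The following lemma extends the observation that a group with exceptional quotient is primitive (cf. \cite{MP99}).

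\begin{lem}\label{lem: lower}
Assume that $\Cc^d=V_1\oplus\dots\oplus V_s$, where the $V_j$ are nonzero subspaces that are permuted by $G$. Then $\creg(G)\ge s-1$.
\end{lem}

\begin{proof}
Let $d_j:=\dim V_j$ and $M:=\prod_j\Pp(V_j)$. Let $p:W\to M$ be the total space of the direct sum of the $s$ tautological line bundles, and let $E_j\subset W$ be the divisor on which the $j$-th summand vanishes. The natural map $f:W\to\Cc^d$ is the product of the blow-ups of the origins of the $V_j$.

There is a $G$-invariant klt pair $(M,\Theta)$ with $K_M+\Theta\sim_\Qq0$. If $M$ is a point, take $\Theta=0$. Otherwise, for a sufficiently divisible $l\ge2$, the line bundle $\mathcal O_M(-lK_M)$ descends to a very ample line bundle on $M/G$. Take $\Theta$ to be $\frac1l$ times the pullback of a general member, which is smooth by Bertini's theorem.

The pair $(W,\sum_jE_j+p^*\Theta)$ is lc. Let $\Delta$ be the pushforward of its boundary to $\Cc^d$, which is $G$-invariant. If $d_j\ge2$, then $\Theta$ has degree $d_j$ on the $j$-th factor of $M$. So $\ord_{E_j}\Delta=d_j$ and $a(E_j,\Cc^d,\Delta)=0$. If $d_j=1$, then $E_j$ is not exceptional. Thus
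$$K_W+\sum_jE_j+p^*\Theta=f^*(K_{\Cc^d}+\Delta).$$
The $s$ lc places $E_j$ meet transversally along the zero section, which lies over the origin. Hence $\reg(\Cc^d\ni0,\Delta)\ge s-1$.
\end{proof}

\subsection{An upper bound in dimension three}
We now let $G$ act on a dual complex. This method is familiar from the study of local fundamental groups (cf. \cite{BFMS22,Mor23}).

\begin{prop}\label{prop: upper}
Let $G\subset\U(3)$ be a finite group with $\creg(G)=2$. Then $G$ has a subgroup of index at most two whose commutator subgroup is abelian.
\end{prop}

\begin{proof}
Write $(X\ni x,B):=(X_G\ni x_G,B_G)$, and let $B^+$ be an $\Rr$-complement of regularity two. Then $x$ is an lc center of $(X,B^+)$. By \cite[Lemma 8.9]{HLS19}, we may replace $B^+$ with a rational complement that has the same lc places. Let $\Delta$ be the corresponding $G$-invariant divisor on $\Cc^3$.

\medskip
\noindent\textit{Step 1. We construct a $G$-invariant lc place.} For a rational number $0<\eta<1$, the boundary $B_\eta:=(1-\eta)B^++\eta B$ is klt, and
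$$a(E,X,B_\eta)=(1-\eta)\,a(E,X,B^+)+\eta\, a(E,X,B).$$
Fix a log resolution of $(X,B^+)$ and $\mathfrak m_x$. Some divisor on it with center $x$ is an lc place of $(X,B^+)$. So for $\eta\ll1$, every divisor on it that minimizes $a(E,X,B_\eta)/\ord_E\mathfrak m_x$ is an lc place of $(X,B^+)$. Any divisor computing the lc threshold of $\mathfrak m_x$ with respect to $(X,B_\eta)$ is monomial in these minimizers, hence is also an lc place of $(X,B^+)$.

By Theorem \ref{thm: plt}, we get a $G$-equivariant plt blow-up $Y\to\Cc^3$ whose exceptional divisor $S$ is an lc place of $(\Cc^3,\Delta)$. Let $\Delta_Y$ be the strict transform of $\Delta$. The surface $S$ is normal and projective, and adjunction gives a $G$-invariant lc pair $(S,\Delta_S)$ with $K_S+\Delta_S\sim_\Qq0$.

\medskip
\noindent\textit{Step 2. The dual complex $\mathcal D$ of $(S,\Delta_S)$ is a circle or a segment.} Take a dlt modification of $(Y,S+\Delta_Y)$, and let $S'$ be the strict transform of $S$. Since $\reg(\Cc^3\ni0,\Delta)=2$, this modification has a zero-dimensional lc center over the origin. By Theorem \ref{thm: link}, $S'$ contains such a center.

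Adjunction gives a dlt pair $(S',\Delta_{S'})$ that is crepant over $(S,\Delta_S)$, and $\mathcal D$ is the dual graph of $\lfloor\Delta_{S'}\rfloor$. This graph has at least one edge. It is connected, by Theorem \ref{thm: link} applied to the map from $S'$ to a point. For each component $C$ of $\lfloor\Delta_{S'}\rfloor$, the different on $C$ has degree $-\deg K_C\le2$. So every vertex of $\mathcal D$ has valence at most two, and the claim follows.

\medskip
\noindent\textit{Step 3. The kernel $G_0$ of the action of $G$ on $\mathcal D$ is abelian.} An irrational point of an edge of $\mathcal D$ is a valuation of $\Cc(S)$ with residue field $\Cc$. Composing it with $\ord_S$, we get a valuation $\nu$ of $\Cc(x_1,x_2,x_3)$ with residue field $\Cc$, whose valuation ring is preserved by $G_0$. As $G_0$ is finite, it acts trivially on the ordered value group.

For a rational function $\varphi\ne0$ and $g\in G_0$, let $\chi_\varphi(g)\in\Cc^*$ be the residue of the unit $(g\cdot\varphi)/\varphi$. Since $G_0$ acts trivially on the residue field, $\chi_\varphi$ is a character of $G_0$. Now let $g\in[G_0,G_0]$, and let $\varphi$ be a nonzero linear form with $g\cdot\varphi=\lambda\varphi$. Then $\lambda=\chi_\varphi(g)=1$. Since $g$ is diagonalizable, $g=1$.

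\medskip
Finally, a finite group of homeomorphisms of a circle or a segment has a cyclic subgroup of index at most two. Let $G_1\subset G$ be the inverse image of such a subgroup of $G/G_0$. Then $[G_1,G_1]\subset G_0$ is abelian.
\end{proof}

\begin{cor}\label{cor: reg one}
Let $G\subset\U(2)\times\U(1)$ be a finite group, and let $P$ be its image in $\PU(2)$. Then $\creg(G)=1$ if $P$ is polyhedral, and $\creg(G)=2$ otherwise.
\end{cor}

\begin{proof}
If $P$ is not polyhedral, then $G$ permutes three independent lines, so $\creg(G)=2$ by Lemma \ref{lem: lower}.

Assume that $P$ is polyhedral. Lemma \ref{lem: lower} gives $\creg(G)\ge1$. If $G_1\subset G$ has index at most two, then its image in $P$ contains a copy of $A_4$. So the image of $[G_1,G_1]$ contains a Klein four-group. Lifts of its involutions anticommute, hence $[G_1,G_1]$ is not abelian. By Proposition \ref{prop: upper}, $\creg(G)\ne2$.
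\end{proof}

\section{Limits of finite groups}

\subsection{Proof of Theorem \ref{thm: order}}
The closed subgroups of $\U(d)$ form a compact metric space under the Hausdorff distance. We use the following theorem of Montgomery and Zippin.

\begin{thm}[\cite{MZ42}]\label{thm: MZ}
Let $H_i\to H$ be a convergent sequence of closed subgroups of $\U(d)$. Then there are $u_i\in\U(d)$ with $u_i\to1$ such that $u_iH_iu_i^{-1}\subset H$ for all $i\gg0$.
\end{thm}

\begin{lem}\label{lem: continuity}
Let $H_i\to H$ be as above. Then $\mu(H_i)\to\mu(H)$. Moreover, for $i\gg0$ we have $\dim H_i\le\dim H$, and this inequality is strict if $\mu(H_i)\ne\mu(H)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm: MZ}, we may assume that $H_i\subset H$. Then $\mu(H_i)\ge\mu(H)$ and $\dim H_i\le\dim H$. The function $\age$ is upper semicontinuous on $\U(d)$, and every element of $H$ is a limit of elements of the $H_i$. Hence $\limsup\mu(H_i)\le\mu(H)$.

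For $i\gg0$, the group $H_i$ meets every connected component of $H$. If in addition $\dim H_i=\dim H$, then $H_i=H$.
\end{proof}

Let $\mathcal K(d,r)$ be the closure of the set of finite subgroups $G\subset\U(d)$ with $\creg(G)\le r$.

\begin{lem}\label{lem: weights}
Let $H\in\mathcal K(d,r)$. Then the identity component $H^0$ is a torus with at most $r+1$ distinct weights on $\Cc^d$. In particular, $\dim H\le r+1$, and $\mu(H)=0$ if equality holds.
\end{lem}

\begin{proof}
Write $H=\lim G_i$, where $G_i$ is finite and $\creg(G_i)\le r$. By Jordan's theorem, $G_i$ has an abelian subgroup of index bounded in terms of $d$. Passing to the limit along a subsequence, we see that $H$ has a closed abelian subgroup of finite index. So $H^0$ is a torus.

Let $V_1,\dots,V_s$ be its weight spaces, which are permuted by $H$. By Theorem \ref{thm: MZ}, $H$ contains a conjugate of $G_i$ for $i\gg0$. Lemma \ref{lem: lower} then gives $s\le r+1$.

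The torus $H^0$ lies in the group $\U(1)^s$ of transformations that are scalar on each $V_j$. If $\dim H=r+1$, then $H^0=\U(1)^s$ contains all scalars, and so $\mu(H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: order}]
We show by induction on $j$ that
\begin{equation}\label{eq: derived}
\mathcal Q(d,r)^{(j)}\subset\{\mu(H)\mid H\in\mathcal K(d,r),\ \dim H\ge j\}.
\end{equation}
The case $j=0$ is Lemma \ref{lem: age}. Assume \eqref{eq: derived} for $j$, and let $a\in\mathcal Q(d,r)^{(j+1)}$. Then $a=\lim\mu(H_i)$, where $H_i\in\mathcal K(d,r)$, $\dim H_i\ge j$ and $\mu(H_i)\ne a$. By compactness, we may assume that $H_i\to H\in\mathcal K(d,r)$. Lemma \ref{lem: continuity} gives $\mu(H)=a$ and $\dim H\ge j+1$.

The theorem follows from \eqref{eq: derived} with $j=r+1$ and Lemma \ref{lem: weights}.
\end{proof}

\subsection{Limit groups of polyhedral type}
Let $P$ be polyhedral, $\omega$ a character of $P$, and $(m,k)\ne(0,0)$ a pair of integers. We define
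$$H(m,k,\omega):=\{(A,z)\in\U_P\times\U(1)\mid(\det A)^mz^k\omega(A)=1\}\subset\U(3).$$
Since $H(m,k,\omega)=H(-m,-k,\omega^{-1})$, the next proposition covers all of these groups.

\begin{prop}\label{prop: values}
Let $H:=H(m,k,\omega)$. If $mk<0$, then $\mu(H)=0$. Assume that $m,k\ge0$, and let $n:=\max\{m,k\}$. Then either $\mu(H)=\frac1n$, or one of the following holds:
\begin{enumerate}
\item $P=A_4$, $\omega\ne1$, $n=1$, and $\mu(H)=\frac23$;
\item $P=S_4$, $\omega=\sgn$, $m=n=1$, and $\mu(H)=\frac12$;
\item $P=S_4$, $\omega=\sgn$, $(m,k)=(0,1)$, and $\mu(H)=\frac34$;
\item $P=S_4$, $\omega=\sgn$, $(m,k)=(1,2)$, and $\mu(H)=\frac38$.
\end{enumerate}
\end{prop}

\begin{proof}
If $mk<0$, then $H$ contains a circle that acts with the positive weights $(|k|,|k|,2|m|)$. So $\mu(H)=0$.

Assume that $m,k\ge0$. Let $p\in P$ have order $q$. An element of $\U_P\times\U(1)$ over $p$ has angles
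$$\Big(\alpha,\ \alpha+\frac sq,\ \gamma\Big),\qquad\alpha,\gamma>0,$$
where $0\le s<q$ and $\gcd(s,q)=1$. The integer $s$ depends only on $p$ and on an ordering of its eigenlines. Conversely, once $p$ and $s$ are fixed, any $\alpha,\gamma>0$ define an element over $p$, whose age is at most $\frac sq+2\alpha+\gamma$.

Write $\omega(p)=e^{2\pi ij/q}$, and let $t\in\{1,\dots,q\}$ be determined by
$$t\equiv-ms-j\pmod q.$$
The element above lies in $H$ if and only if the positive number $2m\alpha+k\gamma$ lies in $\frac tq+\Zz$. Under this condition, the infimum of $2\alpha+\gamma$ is $\frac t{qn}$. Hence
$$\mu(H)=\min_{(p,s)}\frac{sn+t}{qn}.$$
The identity of $P$ contributes $\frac1n$, and a smaller value occurs only if
\begin{equation}\label{eq: smaller}
sn+t<q.
\end{equation}

If $\omega(p)=1$, then $sm+t$ is a positive multiple of $q$. Since $n\ge m$, \eqref{eq: smaller} fails.

Assume that $\omega(p)\ne1$ and that \eqref{eq: smaller} holds. Then $s,n,t\ge1$, so $q\ge3$. There are two cases.
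\begin{itemize}
\item If $P=A_4$, then $q=3$ and $s=n=t=1$. This gives (1).
\item If $P=S_4$, then $q=4$, $j=2$ and $s=1$. So $t\equiv2-m\pmod4$, $n+t\le3$ and $0\le m\le n$. The solutions are
$$(m,n,t)=(1,1,1),\quad(0,1,2),\quad(1,2,1).$$
They give (2), (3) and (4), respectively.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the main theorems}

\subsection{Exceptional surface pairs}

\begin{proof}[Proof of Theorem \ref{thm: counterexample}(1)]
Let $(X\ni x,B)$ be an lc surface germ with $B\in\Phi$. If it is not klt, then $x$ is an lc center because $\lfloor B\rfloor=0$, and the mld is $0$. This value does occur with complete regularity zero: take four distinct lines through the origin of $\Cc^2$, each with coefficient $\frac12$.

Assume that the germ is klt. Its index one cover, branched along $B$, is smooth or Du Val. It follows that the germ is analytically isomorphic to $(X_G\ni x_G,B_G)$ for a finite group $G\subset\U(2)$. Let $P$ be the image of $G$ in $\PU(2)$.

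The quotient by $G$ of the blow-up of the origin is the normalized blow-up of an $\mathfrak m_x$-primary ideal. It therefore defines an algebraic plt blow-up of $(X\ni x,B)$. Its exceptional curve, together with the different, is $\Pp^1/P$ with its branch divisor. The $\Rr$-complements of this pair correspond to the $P$-invariant boundaries of degree two on $\Pp^1$. If $P$ is cyclic or dihedral, one of these boundaries is reduced. If $P$ is polyhedral, all of them have coefficients at most $\frac12$. By Theorem \ref{thm: exceptional}, $\creg(X\ni x,B)=0$ if and only if $P$ is polyhedral.

In that case $\U_P=\U(1)\cdot G$, so $G$ is normal in $\U_P$ and the quotient is a circle. By \eqref{eq: characters}, $G=\ker(\det^m\cdot\omega)$ for some $m\ge1$. Then $H(m,0,\omega)=G\times\U(1)$, and Lemma \ref{lem: age} gives
$$\mld(X\ni x,B)=\mu(G)=\mu(H(m,0,\omega)).$$
By Proposition \ref{prop: values}, this number is $\frac1m$, $\frac23$ or $\frac12$.

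It remains to realize the values. Taking $\omega=1$ gives $\frac1m$. For $P=A_4$, choose $A\in\U_P$ with angles $(\frac16,\frac12)$, and choose $\omega$ with $\omega(A)=e^{2\pi i/3}$. Then $A\in\ker(\det\cdot\omega)$ has age $\frac23$. By Proposition \ref{prop: values}, this group has $\mu=\frac23$.
\end{proof}

\subsection{The two families of threefolds}
In this subsection $P=S_4$. We call $A\in\U_P$ \emph{even} or \emph{odd} according to $\sgn A$. We write $(\alpha,\beta,\gamma)$ for the angles of $(A,z)\in\U_P\times\U(1)$, and use the following two facts.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is odd, then its image has order $2$ or $4$. So $|\alpha-\beta|\ge\frac14$, and hence $\alpha+\beta>\frac14$.
\item For every $0<\alpha\le\frac34$, there is an odd $A$ with angles $(\alpha,\alpha+\frac14)$, namely a suitable lift of a $4$-cycle.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm: counterexample}(2)]
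For $n\equiv7\pmod{12}$, let
$$G_n:=\{(A,z)\in\U_P\times\U(1)\mid(\det A)^n=1,\ z=\sgn A\},$$
and let $X_n:=\Cc^3/G_n$. The group $G_n$ is finite and maps onto $S_4$. By Corollary \ref{cor: reg one}, $\creg(G_n)=1$.

Suppose that $(A,z)\in G_n$ is a reflection. Since $A=I$ forces $z=1$, we must have $z=1$, and $A$ has eigenvalues $1$ and $\lambda\ne1$. Then $A$ is even, so $\lambda$ has order $2$ or $3$. This contradicts $\lambda^n=1$, as $n$ is prime to $6$. Thus $B_{G_n}=0$.

We now compute $\mu(G_n)$. If $A$ is even, then $\gamma=1$, and the age is greater than $1$. If $A$ is odd, then $\gamma=\frac12$, and $n(\alpha+\beta)$ is an integer that is greater than $\frac n4$ by (a). Hence $n(\alpha+\beta)\ge\frac{n+1}4$. As $n\equiv3\pmod4$, equality is attained by (b) with $\alpha=\frac1{8n}$. By Lemma \ref{lem: age},
$$\mld(X_n\ni x_n,0)=\frac12+\frac{n+1}{4n}=\frac34+\frac1{4n}.\qedhere$$
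\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counterexample}(3)]
For $n\equiv5\pmod8$, let
$$G'_n:=\{(A,z)\in\U_P\times\U(1)\mid z^2\det A=z^n=\sgn A\},$$
and let $X'_n:=\Cc^3/G'_n$. This group is finite and maps onto $S_4$, so $\creg(G_n')=1$.

If $A=I$, then $z^2=z^n=1$, so $z=1$. If $z=1$, then $\det A=1$. Hence $G'_n$ contains no reflections, and $B_{G'_n}=0$.

The positive number $\tau:=\alpha+\beta+2\gamma$ lies in $\Zz$ if $A$ is even, and in $\frac12+\Zz$ if $A$ is odd. The age is greater than $\frac\tau2$. So an element of age at most $\frac12$ has $A$ odd and $\tau=\frac12$, and its age is $\frac12-\gamma$.

For such an element, $\gamma<\frac18$ by (a), and $2n\gamma$ is an odd integer. Hence $2n\gamma\le\frac{n-1}4$. The integer $\frac{n-1}4$ is odd, so equality is attained by (b) with $\alpha=\frac1{8n}$ and $\gamma=\frac{n-1}{8n}$. By Lemma \ref{lem: age},
$$\mld(X'_n\ni x'_n,0)=\frac12-\frac{n-1}{8n}=\frac38+\frac1{8n}.\qedhere$$
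\end{proof}

Thus $\frac34$ and $\frac38$ are accumulation points of $\mld(3,1)$, and by part (1) neither belongs to $\mld(2,0)$. This completes the proof of Theorem \ref{thm: counterexample}.

\subsection{Proof of Theorem \ref{thm: classification}}

\begin{proof}
We first show that all the listed values are accumulation points of $\mathcal Q(3,1)$. For $\frac34$ and $\frac38$, this was just proved. Each nonzero element of $\mld(2,0)$ equals $\mu(G)$ for a finite group $G\subset\U(2)$ with polyhedral image. Let $C_N\subset\U(1)$ be the subgroup of order $N$. By Corollary \ref{cor: reg one},
$$\mu(G\times C_N)=\mu(G)+\frac1N\in\mathcal Q(3,1),$$
so $\mu(G)$ is an accumulation point. So is $0$, since the set of accumulation points is closed.

Conversely, let $a>0$ be an accumulation point of $\mathcal Q(3,1)$. By \eqref{eq: derived}, $a=\mu(H)$ for some $H\in\mathcal K(3,1)$ with $\dim H\ge1$. Since $a>0$, the group $H$ does not contain all scalars. By Lemma \ref{lem: weights}, $H^0$ is a circle with exactly two weight spaces. They are orthogonal and have dimensions $2$ and $1$, so $H$ preserves each of them. After conjugation, we may assume that $H\subset\U(2)\times\U(1)$, and that $H^0$ lies in the center $T\cong\U(1)^2$ of this group.

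The image $P$ of $H$ in $\PU(2)$ is finite. By Theorem \ref{thm: MZ}, $H$ contains a finite group $G$ with $\creg(G)\le1$ that meets every connected component of $H$. Then $G$ also has image $P$, so $P$ is polyhedral by Corollary \ref{cor: reg one}.

We have $\U_P\times\U(1)=T\cdot H$. Thus $H$ is normal in $\U_P\times\U(1)$, and the quotient $T/(T\cap H)$ is a circle. By \eqref{eq: characters}, $H=H(m,k,\omega)$ for some $(m,k)\ne(0,0)$ and some $\omega$. Proposition \ref{prop: values} and Theorem \ref{thm: counterexample}(1) now give $a\in\mld(2,0)\cup\{\frac38,\frac34\}$.
\end{proof}

\subsection{Further remarks}

\begin{rem}
The valuations computing the mld of $X_n$ have weights $(\frac1{8n},\frac14+\frac1{8n},\frac12)$. They converge to the valuation with weights $(0,\frac14,\frac12)$, whose center is a line and not the origin. This explains why $\frac34$ is a two-dimensional mld. The stabilizer of this line in $S_4$ is cyclic, so the geometry transversal to it is toric. The bound on the complete regularity, on the other hand, comes from the whole octahedral group, and it is lost when the center moves away from the origin.
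\end{rem}

In view of Theorem \ref{thm: order}, the following may serve as a replacement for Conjecture \ref{conj: HLS}.

\begin{ques}
Is $\mld(d,r)^{(r+1)}\subset\{0\}$ for all $d\ge2$ and $r\ge0$?
\end{ques}

\end{document}
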